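\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{A_\varphi}
\newcommand{\hA}{\widehat{A}_\varphi}

\begin{document}

\title{The closure of the range of a composition operator\\ and Nachbin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the closure of the range of a composition operator on the space of smooth functions and on the Schwartz space. Nachbin conjectured that the closure of an algebra of smooth functions is determined by Taylor series along its fibres. We disprove this conjecture, both for a single function on the line and for a smooth homeomorphism of the plane, and we prove that the spaces which measure its failure are exactly the nuclear Fr\'echet spaces. For every proper real valued map we obtain the correct description: a smooth function is a limit of composites if and only if its jets can be interpolated by composites at any two points, with uniform bounds.
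\end{abstract}

\section{Introduction.}

The closed ideals of the Fr\'echet algebra $C^\infty(\R^n)$ are well understood: by Whitney's spectral theorem \cite{whitney}, membership is decided by the Taylor series at each point. For subalgebras, Nachbin \cite{nachbin1} proved in 1949 that a unital subalgebra is dense when it separates points and tangent vectors. The problem of describing the closure of an arbitrary subalgebra goes back to Segal. Nachbin conjectured that the answer combines the theorems of Stone--Weierstrass and Whitney: a function should lie in the closure as soon as it can be approximated, together with its derivatives, on each compact set on which all the functions of the algebra are constant (see \cite{nachbin2,akow}).

For a finitely generated algebra this is a question about the composition operator $C_\varphi:C^\infty(\R^p)\to C^\infty(\R^n)$, $f\mapsto f\circ\varphi$. The conjecture predicts that the closure of its range consists of the \emph{formal composites}, the functions which agree to infinite order with some composite on each fibre of $\varphi$. This description underlies the theory of composite functions for analytic maps, developed by Glaeser \cite{glaeser1} and by Bierstone, Milman and Paw\l ucki \cite{bm,bmp}. Tougeron \cite{tougeron} proved it for maps satisfying an inequality of \L ojasiewicz type along the fibres, a class which contains the analytic maps and the generic smooth ones. Allan, Kakiko, O'Farrell and Watson \cite{akow} proved it for all injective smooth curves $\varphi:\R\to\R^p$. As far as we know, the general case has remained open, even for $n=p=1$.

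The related question of when the range is closed was settled for injective curves by Kenessey and Wengenroth \cite{kw}, and it was studied for $\varphi:\R\to\R$ by Przestacki \cite{prz1,prz2}. Galbis and Jord\'a \cite{gj} characterized the maps $\varphi$ for which $C_\varphi$ acts on the Schwartz space $S(\R)$, and gave necessary or sufficient conditions for its range to be closed there.

In this paper we show that Nachbin's conjecture is false. It fails for a function $\varphi:\R\to\R$ whose composition operator even has closed range (Theorem \ref{th:line}), and for a smooth homeomorphism of $\R^2$ (Theorem \ref{th:plane}). Hence Tougeron's hypothesis cannot be removed, and neither injectivity nor dimension one can be dropped in \cite{akow}. The failure is as large as it can be: every nuclear Fr\'echet space is the quotient of the formal composites by the closure of the range, for a suitable smooth curve (Theorem \ref{th:universal}). On the positive side, we determine the closure for every proper $\varphi:\R^n\to\R$, by bounded interpolation at two points and also by point derivations (Theorem \ref{th:scalar}). This gives the closure of the range on $S(\R)$ for all the symbols of \cite{gj}. For vector valued maps we obtain no description, and we prove that neither of these two criteria extends, even if two points are replaced by any finite number.

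All functions are real valued, and $\varphi:\R^n\to\R^p$ always denotes a smooth proper map. We write $\|h\|_{m,K}=\max_{|\alpha|\le m}\sup_K|\partial^\alpha h|$. A function $h$ is \emph{$m$-flat} at $x$ if its derivatives of order $0,\dots,m$ vanish at $x$, \emph{flat} if this holds for all $m$, and \emph{stationary} at $x$ if $h-h(x)$ is flat there. We use the following elementary fact several times. If $h$ is smooth and flat on a closed set $Q$, and $w$ is bounded and locally constant outside $Q$, then
\begin{equation}\label{eq:flat}
wh\ \mbox{ is smooth and }\ \partial^\alpha(wh)=w\,\partial^\alpha h\ \mbox{ for all }\alpha .
\end{equation}
As in \cite{gj}, $\varphi$ is called a \emph{symbol} if $C_\varphi$ maps $S(\R^p)$ into $S(\R^n)$, a property which forces properness \cite[Lemma 2.2]{gj}. We write $\varphi\in O_M$ if all derivatives of $\varphi$ have polynomial growth. If $\varphi\in O_M$ and $|\varphi(x)|\ge c|x|$ for some $c>0$ and all large $|x|$, then $\varphi$ is a symbol by the chain rule.

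\section{Formal composites and point derivations}

\begin{definition}
We denote by $\A$ the closure of $C_\varphi(C^\infty(\R^p))$ in $C^\infty(\R^n)$. We denote by $\hA$ the set of all $g\in C^\infty(\R^n)$ such that for every $y\in\R^p$ there is $f\in C^\infty(\R^p)$ with $g-f\circ\varphi$ flat on $\varphi^{-1}(y)$. The quotient $\hA/\A$ is the \emph{defect space} of $\varphi$.
\end{definition}

The algebra $\hA$ is closed, and so it contains $\A$. This well known fact follows from Borel's theorem, because a continuous linear image of the space $\R^{\N}$ of formal power series in a product of lines is closed. Nachbin's conjecture would imply that every defect space is zero. Since polynomials are dense in the smooth functions, closed unital subalgebras are stable under composition with smooth functions. In particular $\A$ is the closed unital algebra generated by the components of $\varphi$.

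Let $g$ be smooth and constant on the fibres of $\varphi$, and let $B$ be the closed algebra generated by $\A$ and $g$. For $y\in\varphi(\R^n)$ let $\nn_y$ be the ideal of the elements of $B$ which vanish on $\varphi^{-1}(y)$, and let $J_y$ be the ideal of those which vanish near $\varphi^{-1}(y)$. As $\varphi$ is proper, each $h\in J_y$ vanishes on the preimage of a neighbourhood of $y$. Hence $h=h\,(1-\chi\circ\varphi)$ for a test function $\chi$ with $\chi(y)=1$, and $J_y\subset\nn_y^2$.

\begin{definition}
The point $y$ is an \emph{obstruction} for $g$ if some nonzero continuous linear form on $B$ vanishes on $\A+\nn_y^2$.
\end{definition}

Such a form is a point derivation, and it is determined by its value at $g$. Thus $y=\varphi(x)$ is an obstruction exactly when there are $C$, $m$ and a compact set $K$ such that
$$
|\partial_{p+1}F(\varphi(x),g(x))|\le C\,\|F(\varphi,g)\|_{m,K}
$$
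for all polynomials $F$ in $p+1$ variables.

Let $\sigma(g)\subset\varphi(\R^n)$ be the set of common zeros of the ideal $\{\chi\in\D(\R^p):(\chi\circ\varphi)g\in\A\}$. By a partition of unity, this ideal contains $\D(\R^p\setminus\sigma(g))$. Therefore $g\in\A$ if and only if $\sigma(g)=\emptyset$. Writing $(\chi\circ\varphi)g^k=(\chi\circ\varphi)((\chi_1\circ\varphi)g)^k$, with $\chi_1=1$ on the support of $\chi$, we also get
\begin{equation}\label{eq:local}
(\chi\circ\varphi)B\subset\A\quad\mbox{for all }\chi\in\D(\R^p\setminus\sigma(g)).
\end{equation}
The next lemma adapts a classical argument from spectral synthesis.

\begin{lemma}\label{le:ditkin}
A point $y\in\varphi(\R^n)$ is not an obstruction for $g$ if and only if $\A+J_y$ is dense in $B$. Every isolated point of $\sigma(g)$ is an obstruction.
\end{lemma}

\begin{proof}
If $\A+J_y$ is dense, then so is $\A+\nn_y^2$. Conversely, suppose that $y$ is not an obstruction. By the Hahn--Banach theorem, $(\A\cap\nn_y)+\nn_y^2$ is dense in $\nn_y$. Taking products, $\nn_y^k$ lies in the closure of $\A+\nn_y^{k+1}$, and so $\A+\nn_y^k$ is dense in $B$ for every $k$. By polarization, $\nn_y^k$ is spanned by the powers $h^k$ with $h\in\nn_y$. Let $\rho\in\D(\R)$ be $1$ near $0$. Since $t^k\rho(t/\eps)\to0$ in the norm $\|\cdot\|_{k-1,\R}$, the functions
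\begin{equation}\label{eq:power}
h^k\,(1-\rho(h/\eps))\in J_y
\end{equation}
tend to $h^k$ in $C^{k-1}(\R^n)$ as $\eps\to0$. As $k$ is arbitrary, $\A+J_y$ is dense.

Now let $y$ be isolated in $\sigma(g)$, and suppose that $g=\lim(a_j+h_j)$ with $a_j\in\A$ and $h_j\in J_y$. Take $\chi\in\D(\R^p)$ with $\chi(y)=1$ whose support meets $\sigma(g)$ only at $y$. Then $(\chi\circ\varphi)h_j\in\A$ by \eqref{eq:local}. Hence $(\chi\circ\varphi)g\in\A$, which contradicts $y\in\sigma(g)$.
\end{proof}

On the Schwartz space there is one more point to consider. Let $\varphi$ be a symbol and let $R_\varphi$ be the closure of $C_\varphi(S(\R^p))$ in $S(\R^n)$. For $g\in S(\R^n)$ let $\nn_\infty$ be the closed subalgebra of $S(\R^n)$ generated by $R_\varphi$ and $g$. We say that $\infty$ is an obstruction for $g$ if $R_\varphi+\nn_\infty^2$ is not dense in $\nn_\infty$.

\begin{proposition}\label{pr:schwartz}
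Let $\varphi$ be a symbol and $g\in S(\R^n)$. Then $g\in R_\varphi$ if and only if $g\in\A$ and $\infty$ is not an obstruction for $g$. If $\varphi\in O_M$, then $R_\varphi=\A\cap S(\R^n)$.
\end{proposition}

\begin{proof}
The conditions are clearly necessary. For the converse, note first that every compactly supported $h\in\A$ lies in $R_\varphi$. Indeed, if $f_j\circ\varphi\to h$ and $\chi\in\D(\R^p)$ is $1$ on the image of the support of $h$, then $(\chi f_j)\circ\varphi\to h$ in $\D(\R^n)$.

Suppose that $g\in\A$ and that $\infty$ is not an obstruction. As in Lemma \ref{le:ditkin}, $R_\varphi+\nn_\infty^k$ is dense in $\nn_\infty$ for all $k$. For $h\in\nn_\infty\subset\A$, the functions $h^k(1-\rho(h/\eps))$ of \eqref{eq:power} belong to $\A$ and have compact support. For $k\ge2$ they tend to $h^k$ in every Schwartz seminorm involving fewer than $k$ derivatives. Hence $\nn_\infty=R_\varphi$.

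Finally, let $\varphi\in O_M$ and $g\in\A\cap S(\R^n)$, and let $\chi\in\D(\R^p)$ be $1$ near $0$. As in \cite[Proposition 4.2]{gj}, the sequence $\chi(\varphi/k)g\in R_\varphi$ is bounded in $S(\R^n)$, and so it converges there to $g$.
\end{proof}

\section{Counterexamples to Nachbin's conjecture}

Our first aim is to show that $f\circ\varphi$ can control the derivatives of $f$ at a point $y$ although $\varphi$ is stationary on the whole fibre over $y$. We use the positive real analytic function
$$
u(t)=\frac{\sin^2t+e^{-t^2}}{\cosh t}\in S(\R).
$$
The function $u(1/x)$ is a variant of Glaeser's example \cite{glaeser2} of a flat function whose square root is not of class $C^2$.

\begin{lemma}\label{le:hidden}
Let $v(t)=u(t)$ or $v(t)=(1+t^{-2})u(t)$. There are constants $c>0$ and $C_k$ such that
$$
\|F\|_{k,[0,c]}\le C_k\,\|F\circ v\|_{2k+2,[1,\infty)}
$$
for all $F\in C^\infty[0,\infty)$ and $k\ge 0$.
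\end{lemma}

\begin{proof}
The functions $v_j(s)=e^{j\pi}v(j\pi+s)$ converge to $2e^{-s}\sin^2s$ in $C^\infty[-1,1]$. So there is $\delta>0$ such that, for large $j$, we have $v_j''\ge1$ on $[-\delta,\delta]$ and $v_j'$ has a zero $s_j$ in this interval. Then $v_j'=(s-s_j)q_j$, where $q_j\ge1$ and $(q_j)_j$ is bounded in $C^\infty[-\delta,\delta]$. Hence division by $v_j'$ loses one derivative, uniformly in $j$. On $I_j=[j\pi-\delta,j\pi+\delta]$ the chain rule therefore gives
$$
\|F'\circ v\|_{m,I_j}\le C_m\,e^{j\pi}\,\|F\circ v\|_{m+2,I_j}.
$$
By iteration, $|F^{(k)}|\le C_k'e^{jk\pi}\|F\circ v\|_{2k,I_j}$ on $v(I_j)$.

We have $v(j\pi)\le e^{-j^2}$, while $v(j\pi+\delta)$ is comparable to $e^{-j\pi}$. Thus there is $j_0$ such that, for $j>j_0$, the last estimate holds on $[e^{-j^2},e^{-(j-1)^2}]$. With $c=e^{-j_0^2}$ we obtain
$$
\int_0^c|F^{(k)}|\le C_k'\,\|F\circ v\|_{2k,[1,\infty)}\sum_{j>j_0}e^{jk\pi-(j-1)^2}.
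$$
The series converges, and $\|F\|_{k,[0,c]}\le C\sum_{i\le k+1}\int_0^c|F^{(i)}|$.
\end{proof}

\begin{theo}\label{th:line}
Let $\gamma(x)=(1+x^2)u(1/x)$ for $x\neq0$, $\gamma(0)=0$, and let $\varphi=\gamma^2$. Then $\varphi\in O_M$ is a symbol and $C_\varphi$ has closed range on $C^\infty(\R)$ and on $S(\R)$, but $\gamma\in\hA\setminus\A$.
\end{theo}

\begin{proof}
The function $\gamma$ is smooth and flat at $0$, and it is positive and analytic elsewhere. Moreover $\varphi\in O_M$ and $\varphi'(x)/x^3\to4$ as $|x|\to\infty$, so $\varphi$ is a symbol. Since $\gamma=\sqrt\varphi$ and $\varphi^{-1}(0)=\{0\}$, we have $\gamma\in\hA$. Given $f\in C^\infty(\R)$, we apply Lemma \ref{le:hidden} to $v(t)=\gamma(1/t)$ and $F(t)=t-f(t^2)$. This gives
$$
1=|F'(0)|\le C\,\|\gamma-f\circ\varphi\|_{4,[0,1]}
$$
with $C$ independent of $f$. Hence $\gamma\notin\A$.

Each interval $[c,c']$ is contained in the image under $\gamma$ of a compact interval of $(0,\infty)$. There $\gamma'$ has finitely many zeros, all of finite order, so division by $\gamma'$ is continuous on its multiples. Together with Lemma \ref{le:hidden}, this shows that $F\mapsto F\circ\gamma$ is an isomorphism of $C^\infty[0,\infty)$ onto its image in $C^\infty(\R)$. Dividing by $2t$, we see in the same way that $f\mapsto f(t^2)$ is an isomorphism of $C^\infty[0,\infty)$ onto a subspace of itself. So $C_\varphi$ has closed range on $C^\infty(\R)$.

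By \cite[Theorem 4.6]{gj}, the range is then closed on $S(\R)$ as well, provided that $\varphi$ is not surjective and that multiplication by $\varphi'$ acts with closed range on the Schwartz space of some half-line. Both conditions hold, because $\varphi\ge0$ and $\varphi'(x)\ge1$ for large $x$.
\end{proof}

For analytic maps, closed range means that every formal composite is a composite. Theorem \ref{th:line} shows that for smooth maps these are different properties. On the Schwartz space the formal description fails even for analytic symbols.

\begin{example}
The real analytic function $\psi=1/u$ satisfies $\psi(x)\ge\frac12\cosh x$ and $|\psi^{(j)}|\le C_j(1+\psi)^{j+1}$, so it is a symbol by \cite[Theorem 2.3]{gj}. The function $u\in S(\R)$ is a smooth function of $\psi$. However, Lemma \ref{le:hidden} applied to $F(t)=t-f(1/t)$ gives $1\le C\|u-f\circ\psi\|_{4,\R}$ for all $f\in S(\R)$. Thus $u\notin R_\psi$, and the condition at infinity in Proposition \ref{pr:schwartz} cannot be omitted.
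\end{example}

In Theorem \ref{th:line} the conjecture fails because of the point derivation $F\circ\gamma\mapsto F'(0)$, which Taylor series do not see. In the next result the algebra separates points, and no point derivation detects the failure.

\begin{theo}\label{th:plane}
There are a symbol $\varphi\in O_M$ which is a homeomorphism of $\R^2$ onto itself, and a function $g\in\hA\setminus\A$, such that no point of $\R^2$ is an obstruction for $g$.
\end{theo}

\begin{proof}
Let $Z\subset[0,1]$ be the Cantor set and $\omega:\R\to[0,1]$ the Cantor function. Let $a\ge0$ be smooth, with zero set $Z$ and with $a=1$ outside $(-1,2)$. It is flat on $Z$, because $Z$ is perfect. Taking very small intervals around a dense sequence of $\R\setminus Z$, we find a dense open set $U\subset\R\setminus Z$ which contains $\R\setminus[-1,2]$ and satisfies
\begin{equation}\label{eq:U}
\int_{U\cap[-1,2]}a(x)^{-2}\,dx<\infty .
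\end{equation}
Let $b$ be smooth, with $b'>0$ on $U$, $b'=0$ outside $U$ and $b'(x)=1$ for large $|x|$. It is strictly increasing. With $\theta(t)=e^{-1/t^2}$, we define $\varphi=\Psi_2\circ\Psi_1$, where
$$
\Psi_1(x,t)=\big(x,(a(x)+\theta(t))t\big),\qquad \Psi_2(x,t)=\big(b(x)+\theta(t)x,t\big).
$$
Both maps are symbols in $O_M$ and homeomorphisms of $\R^2$. They preserve the axis $t=0$ and are diffeomorphisms of its complement. The same is then true of $\varphi$. Hence the functions which vanish near the axis are composites, and those which are flat on it belong to $\A$. As $\varphi-(b(x),a(x)t)$ is flat on the axis, $b(x)$ and $a(x)t$ belong to $\A$.

Let $g(x,t)=\omega(x)a(x)t$. By \eqref{eq:flat}, $g$ is smooth and flat on $Z\times\R$. At a point $(x_0,0)$ with $x_0\notin Z$ it has the same Taylor series as $\omega(x_0)\varphi_2$. Thus $g\in\hA$.

For $h\in C^\infty(\R^2)$ and $x\notin Z$ put $W_h(x)=\partial_th(x,0)/a(x)$, and let
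$$
T(h)=W_h(2)-W_h(-1)-\int_{U\cap[-1,2]}W_h'(x)\,dx .
$$
By \eqref{eq:U}, $T$ is a compactly supported distribution of order at most $2$. If $h=f\circ\varphi$, then $W_h$ is the restriction of the smooth function $\partial_2f(b(x),0)$, whose derivative vanishes outside $U$. So $T$ vanishes on $\A$. On the other hand $W_g=\omega$, and $T(g)=1$. Therefore $g\notin\A$.

It remains to show that $g$ lies in the closure of the algebra $\A+J_y$ for each $y=\varphi(z)$. If $z\notin Z\times\{0\}$, then $g$ agrees near $z$ with an element of $\A$, and this is clear. Let $z=(x_0,0)$ with $x_0\in Z$, and let $\eps>0$. Choose compact intervals $I_-,I_+\subset U$, to the left and to the right of $x_0$, on which $\omega$ takes values $c_-,c_+$ within $\eps$ of $\omega(x_0)$. Let $\chi_+(x)$ be smooth, equal to $0$ to the left of $I_+$ and to $1$ to its right. Let $\chi_-(x)$ be smooth, equal to $1$ to the left of $I_-$ and to $0$ to its right. These are smooth functions of $b(x)$, so
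$$
h=\chi_-(x)\big(g-c_-a(x)t\big)+\chi_+(x)\big(g-c_+a(x)t\big)\in J_y .
$$
We have $g-\omega(x_0)a(x)t-h=w(x)a(x)t$, where $w=\min(c_+,\max(c_-,\omega))-\omega(x_0)$. The function $w$ is locally constant outside $Z$ and $|w|\le\eps$. By \eqref{eq:flat}, $w(x)a(x)t\to0$ in $C^\infty(\R^2)$ as $\eps\to0$.
\end{proof}

\begin{remark}
The proofs show that the conjecture also fails in $C^m(\R)$ for $m\ge4$ and in $C^m(\R^2)$ for $m\ge2$. Multiplying by $\chi\circ\varphi$, where $\chi$ is a test function equal to $1$ on a large ball, we obtain formal composites in the Schwartz space which are not in $R_\varphi$.
\end{remark}

\section{Characterization of the closure for real valued maps}

We now determine $\A$ for an arbitrary smooth proper $\varphi:\R^n\to\R$. Let $Z$ be the set of all $y\in\varphi(\R^n)$ whose fibre consists only of critical points. It is closed, and it has measure zero by Sard's theorem. If $h=k\circ\varphi$ is smooth, then $k$ is continuous on $\varphi(\R^n)$ and smooth on $\varphi(\R^n)\setminus Z$. In particular $\sigma(h)\subset Z$.

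Let $P$ be the largest perfect subset of $Z$, possibly empty. A \emph{gap} is a bounded component of $\R\setminus P$. Let $P_0$ be the set of points at which $P$ accumulates from both sides. Then $P_0$ is dense in $P$ and
$$
\Gamma_\varphi:=Z\setminus P_0
$$
is countable.

The function $\varphi$ is stationary on $\varphi^{-1}(P_0)$. Indeed, if it is not stationary at $x$, then on some line through $x$ all points close to $x$, except possibly $x$, are regular. Their images cover an open interval with endpoint $\varphi(x)$, so $\varphi(x)\notin P_0$. Consequently $\A$ is contained in the closed algebra $X$ of all smooth functions which are constant on the fibres and stationary on $\varphi^{-1}(P_0)$. For $h=k\circ\varphi\in X$ and $y\in P$ we consider the truncation
$$
\tau_yh=k(\max(\varphi,y))-k(y).
$$

\begin{lemma}\label{le:trunc}
For each $y\in P$, the map $\tau_y:X\to C^\infty(\R^n)$ is well defined and continuous, and $\tau_y(\A)\subset\A$.
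\end{lemma}

\begin{proof}
For $y\in P_0$ it follows from \eqref{eq:flat} that $\tau_yh$ is smooth and that $|\partial^\alpha\tau_yh|\le|\partial^\alpha h|$ for $\alpha\neq0$. The values of $\tau_yh$ depend continuously on $y$, and bounded subsets of $C^\infty(\R^n)$ are relatively compact. So both assertions extend to all $y\in P$, and $y\mapsto\tau_yh$ is continuous from $P$ to $C^\infty(\R^n)$. In particular, it is enough to prove the inclusion for $y\in P_0$. We may assume that $y=0$.

There are gaps $(c,d)$ with $0<c<d$ and $d$ arbitrarily small. Put $\ell=d-c$ and $\psi=\tau_c\varphi-\tau_d\varphi$. Then $0\le\psi\le\ell$. Each derivative of $\psi$ of positive order is supported in the compact set $\varphi^{-1}[0,1]$ and is bounded independently of the gap. The Landau--Kolmogorov interpolation inequality gives $\|\psi\|_{m,\R^n}\le C_m\ell^{1-1/(2m)}$ for $m\ge1$.

Fix a smooth function $\rho$ with $\rho(t)=t$ for $t\le1/4$ which is constant for $t\ge3/4$. For $t\ge0$ put $F(t)=c+\ell\rho((t-c)/\ell)$. Then $F(t)=t$ on $[0,c]$, and
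$$
F(\max(\varphi,0))=(\tau_0\varphi-\tau_c\varphi)+\ell\rho(\psi/\ell).
$$
As $d\to0$, the first term tends to $0$ in $C^\infty(\R^n)$. So does the second, since $\|\ell\rho(\psi/\ell)\|_{m,\R^n}\le C_m'\ell^{1/2}$ by the chain rule.

Proceeding in the same way to the left of $0$, we get $F_j\in C^\infty(\R)$ such that $F_j(t)=t$ near $0$ and $F_j\circ\varphi\to0$. Given $f\in C^\infty(\R)$, the functions $f_j(t)=f(t-F_j(t))$ are constant near $0$, and $f_j\circ\varphi\to f\circ\varphi$. Each $\tau_0(f_j\circ\varphi)$ is a composite, and the inclusion follows from the continuity of $\tau_0$.
\end{proof}

\begin{proposition}\label{pr:countable}
If $g\in X$ and no point of $\Gamma_\varphi$ is an obstruction for $g$, then $g\in\A$.
\end{proposition}

\begin{proof}
The set $\sigma(g)\setminus P\subset\Gamma_\varphi$ is countable and locally compact. It has no isolated points by Lemma \ref{le:ditkin}, so it is empty by Baire's theorem. Thus $\sigma(g)\subset P$.

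Let $I=(c,d)$ be a gap. We claim that $g_I:=\tau_cg-\tau_dg$ belongs to $\A$. This function differs from $g$ by a constant on $\varphi^{-1}(I)$, and it is constant on each of the sets $\{\varphi\le c\}$ and $\{\varphi\ge d\}$. Hence $\sigma(g_I)\subset\{c,d\}$. As $c\in\Gamma_\varphi$, Lemma \ref{le:ditkin} gives $g=\lim(a_j+h_j)$ with $a_j\in\A$ and $h_j\in J_c$. For $\chi\in\D(-\infty,d)$ we have
$$
(\chi\circ\varphi)g_I=\lim_j\,(\chi\circ\varphi)(\tau_ca_j+\tau_ch_j).
$$
Here $\tau_ca_j\in\A$ by Lemma \ref{le:trunc}. Also $(\chi\circ\varphi)\tau_ch_j=(\chi_j\circ\varphi)h_j$ for some $\chi_j\in\D(I)$, and this lies in $\A$ by \eqref{eq:local}. So $c\notin\sigma(g_I)$. The same argument, with $\chi\in\D(c,\infty)$ and the operator $\mathrm{id}-\tau_d$, gives $d\notin\sigma(g_I)$. The claim is proved.

Now let $y_0<y_1$ be points of $P$, and let $I_1,I_2,\dots$ be the gaps between them. Put
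$$
r_N=\tau_{y_0}g-\tau_{y_1}g-\sum_{j\le N}g_{I_j},\qquad E_N=\varphi^{-1}\Big((y_0,y_1)\setminus\bigcup_{j\le N}\overline{I_j}\Big).
$$
The derivatives of positive order of a smooth function vanish almost everywhere on each of its level sets. Therefore $\partial^\alpha r_N=1_{E_N}\partial^\alpha g$ almost everywhere for $\alpha\ne0$. As $r_N=0$ on $\varphi^{-1}(y_0)$, the sequence $(r_N)_N$ is bounded in $C^\infty(\R^n)$. The sets $E_N$ decrease to a subset of $\varphi^{-1}(P_0)$, where $g$ is stationary. So every cluster point of $(r_N)_N$ has zero gradient, and $r_N\to0$.

It follows that $\tau_{y_0}g-\tau_{y_1}g\in\A$, and hence that $\sigma(g)$ does not meet $(y_0,y_1)$. Thus $\sigma(g)$ contains at most the least and the greatest point of $P$. These belong to $\Gamma_\varphi$, so $\sigma(g)=\emptyset$ by Lemma \ref{le:ditkin}.
\end{proof}

\begin{theo}\label{th:scalar}
Let $\varphi:\R^n\to\R$ be smooth and proper. The following conditions on $g\in C^\infty(\R^n)$ are equivalent.
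\begin{itemize}
\item[(a)] $g\in\A$.
\item[(b)] For every $m$ and every closed ball $K$ there is $C$ with the following property. For all $x,x'\in K$ there is $f\in C^\infty(\R)$ such that $\|f\circ\varphi\|_{m,K}\le C$ and $g-f\circ\varphi$ is $m$-flat at $x$ and $x'$.
\item[(c)] $g$ is constant on the fibres of $\varphi$ and no point of $\varphi(\R^n)$ is an obstruction for $g$.
\item[(d)] $g\in\hA$ and no point of the countable set $\Gamma_\varphi$ is an obstruction for $g$.
\end{itemize}
\end{theo}

\begin{proof}
Clearly (a) implies (d). The converse follows from Proposition \ref{pr:countable}, since $\hA\subset X$.

(c)$\Rightarrow$(a). Suppose that $\varphi$ is stationary at $x$ and $g$ is not. Take $\alpha\ne0$ of least order with $\partial^\alpha g(x)\ne0$. The elements of $\nn_{\varphi(x)}$ are $(|\alpha|-1)$-flat at $x$, so the form $h\mapsto\partial^\alpha h(x)$ vanishes on $\A+\nn_{\varphi(x)}^2$. This contradicts (c). Hence $g\in X$, and Proposition \ref{pr:countable} applies.

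(a)$\Rightarrow$(b). Let $\Lambda h$ be the pair of $m$-jets of $h$ at $x$ and $x'$. Since $\Lambda$ has finite rank, it maps the range of $C_\varphi$ onto $\Lambda(\A)$. Let $\Theta$ be a linear right inverse with values in that range. If $f_j\circ\varphi\to g$, then the composites $f_j\circ\varphi+\Theta\Lambda(g-f_j\circ\varphi)$ have the required jets and tend to $g$. So $C=\|g\|_{m,K}+1$ will do.

(b)$\Rightarrow$(c). Let $V$ be the space of all smooth functions whose jets of any finite order, at any two points, are those of a composite. Its elements are constant on the fibres, and $g\in V$. Let $y\in\varphi(\R^n)$ and $Q=\varphi^{-1}(y)$, and let $D$ be a continuous linear form on $B$ which vanishes on $\A+\nn_y^2$. We must show that $D(g)=0$. There are $m$ and finite measures $\mu_\alpha$ on a closed ball $K\supset\varphi^{-1}[y-1,y+1]$ such that
$$
D(h)=\sum_{|\alpha|\le m}\int\partial^\alpha h\,d\mu_\alpha .
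$$

\noindent\emph{Claim.} There are $x_0\in Q$, regular points $x_j\to x_0$ outside $Q$, and $l\ge m$, such that every $h\in V$ which is $l$-flat at $x_0$ is $m$-flat on $Q$.

Suppose first that $\varphi-y$ vanishes to a finite order $\nu$ at some $x_0\in Q$. We take the $x_j$ on a suitable line through $x_0$, and $l=m\nu$. Given $h$ as in the claim and $x\in Q$, choose $f\circ\varphi$ with the same $l$-jets as $h$ at $x_0$ and $x$. Then $f$ is $m$-flat at $y$, and so $h$ is $m$-flat at $x$. In the remaining case $\varphi$, and hence every $h\in V$, is stationary on $Q$. We take $l=m$ and any convergent sequence of regular points whose values tend to $y$. Such a sequence exists because $\varphi$ is proper and $Z$ has measure zero. The claim is proved.

Passing to a subsequence and changing the sign of $\varphi$ if necessary, we assume that $y_j:=\varphi(x_j)>y$. Choose $y_j'\notin Z$ with $y_j'<y$ and $y_j'\to y$, and a regular point $x_j'$ over $y_j'$. If that fibre is empty, put $x_j'=x_j$. By (b) there are functions $h_j=g-f_j\circ\varphi$, bounded for $\|\cdot\|_{l+1,K}$, which are $l$-flat at $x_j$ and $x_j'$. Their $l$-jets at $x_0$ tend to $0$. By the claim, the $m$-jet along $Q$ of an element of $V$ is a linear function of its $l$-jet at $x_0$. Hence $\|h_j\|_{m,Q}\to0$.

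Write $h_j=k_j\circ\varphi$. The function $k_j$ is smooth near $y_j$ and $m$-flat there, and the same holds at $y_j'$ if this value is attained. Put $E_j=\{y_j'<\varphi<y_j\}$. Then $1_{E_j}h_j$ is a limit in $C^m(\R^n)$ of functions $(\chi\circ\varphi)h_j$, where $\chi\in\D(y_j',y_j)$ is $1$ near $y$. These functions are congruent to $g$ modulo $\A+J_y$. Therefore
$$
D(g)=\sum_{|\alpha|\le m}\Big(\int_Q\partial^\alpha h_j\,d\mu_\alpha+\int_{E_j\setminus Q}\partial^\alpha h_j\,d\mu_\alpha\Big).
$$
Since $|\mu_\alpha|(E_j\setminus Q)\to0$, the right-hand side tends to $0$.
\end{proof}

Combining this with Proposition \ref{pr:schwartz}, we get the closure of the range on the Schwartz space.

\begin{corollary}
Let $\varphi:\R^n\to\R$ be a symbol and $g\in S(\R^n)$. Then $g\in R_\varphi$ if and only if $g$ satisfies condition (b) of Theorem \ref{th:scalar} and $\infty$ is not an obstruction for $g$. If $\varphi\in O_M$, condition (b) alone is sufficient.
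\end{corollary}

\section{Defect spaces}

A defect space is a quotient of a closed subspace of $C^\infty(\R^n)$, so it is a nuclear Fr\'echet space. We prove that there is no other restriction, even for curves. We first solve a discrete version of the problem.

For $I\subset\N$ let $s(I)$ be the space of rapidly decreasing families, with the norms $\|\xi\|_m=\sup_{i\in I} i^m|\xi_i|$, and let $s=s(\N)$.

\begin{definition}
A \emph{system} is a real matrix $L=(L_{iv})_{i\in I,v\in V}$, with $I\subset\N$ and $V$ countable, such that
\begin{itemize}
\item[(i)] each row and each column has finitely many nonzero entries, and at least one;
\item[(ii)] each coordinate $w_v$ of $w\in\R^V$ is a fixed finite linear combination of coordinates of $Lw$.
\end{itemize}
It is \emph{sparse} if no row or column has more than three nonzero entries. We give $D(L)=\{w\in\R^V:Lw\in s(I)\}$ the norms $\|Lw\|_m$, and we denote by $D_0(L)$ the closure of the finitely supported families.
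\end{definition}

By (i) and (ii), $D(L)$ is a Fr\'echet space.

\begin{lemma}\label{le:system}
Every nuclear Fr\'echet space $E$ is isomorphic to $D(L)/D_0(L)$ for some system $L$.
\end{lemma}

\begin{proof}
By a theorem of Vogt (see \cite[\S31]{mv}), $E\cong G/H$ for closed subspaces $H\subset G\subset s$. We may assume that $G\ne0$. The unit ball of $\|\cdot\|_{m+1}$ is precompact for $\|\cdot\|_m$. Hence there are finite dimensional subspaces $0\neq G_1\subset G_2\subset\dots\subset G$ with the following property. For $m\le k$ and $\xi\in G$ there is $\eta\in G_k$ with
\begin{equation}\label{eq:net}
\|\xi-\eta\|_m\le2^{-k}\|\xi\|_{m+1},
\end{equation}
and $\eta$ can be taken in $H$ if $\xi\in H$.

Let $Y$ be the Fr\'echet space of all sequences $(\xi^k)\in\prod_kG_k$ such that $\sup_kk^m\|\xi^k\|_m<\infty$ for all $m$, and let $\Sigma:Y\to G$ be the sum. This map is onto. Indeed, given $\xi\in G$, choose $m_k\to\infty$ with $m_k\le k$ and $\|\xi\|_{m_k+1}\le k\|\xi\|_1$. Take $\eta^k\in G_k$ as in \eqref{eq:net} with $m=m_k$, and put $\xi^k=\eta^k-\eta^{k-1}$, where $\eta^0=0$.

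Next, the finite sequences with sum in $H$ are dense in $\Sigma^{-1}(H)$. To see this, let $(\xi^j)$ have sum $\xi\in H$, fix $m$, and take $\eta\in G_k\cap H$ as in \eqref{eq:net}. As $k\to\infty$, the sequences
$$
\Big(\xi^1,\dots,\xi^{k-1},\ \eta-\sum_{j<k}\xi^j,\ 0,\dots\Big)
$$
tend to $(\xi^j)$ in the $m$-th norm of $Y$.

Let $\Pi_k$ be a projection of $G_k$ with kernel $G_k\cap H$. The formulas $\xi^1=w^1$ and $\xi^k=w^k-\Pi_{k-1}w^{k-1}$ define a triangular bijection $(w^k)\mapsto(\xi^k)$ of $\prod_kG_k$. We have $w^k\equiv\sum_{j\le k}\xi^j$ modulo $H$. So $(w^k)$ is finite if and only if $(\xi^k)$ is finite and has its sum in $H$.

As $G_k$ is finite dimensional, there is $r_k$ such that $\|\xi\|_m=\max_{i\le r_k}i^m|\xi_i|$ for all $\xi\in G_k$ and $m\le k$. Fix bases of the spaces $G_k$, and let $L$ be the matrix of the map $(w^k)\mapsto(\xi^k_i)_{k\in\N,\,i\le r_k}$. Here the rows are numbered by the diagonal enumeration of $\N^2$, and the zero rows are deleted. Then $L$ is a system, $D(L)\cong Y$, and $D_0(L)$ corresponds to $\Sigma^{-1}(H)$. By the open mapping theorem the quotient is $G/H$.
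\end{proof}

\begin{lemma}\label{le:sparse}
The system in Lemma \ref{le:system} can be chosen sparse.
\end{lemma}

\begin{proof}
Let $L$ be a system. For each nonzero entry $L_{iv}$ we add two variables $w_{iv}$ and $t_{iv}$, which will be a copy of $w_v$ and a partial sum of $(Lw)_i$. If column $v$ has its nonzero entries in the rows $i_1,\dots,i_q$, we form the differences
$$
w_{i_1v}-w_v,\qquad w_{i_jv}-w_{i_{j-1}v}\quad(1<j\le q).
$$
If row $i$ has its nonzero entries in the columns $v_1,\dots,v_r$, we form the differences
$$
t_{iv_1}-L_{iv_1}w_{iv_1},\qquad t_{iv_j}-t_{iv_{j-1}}-L_{iv_j}w_{iv_j}\quad(1<j\le r),
$$
and we write $t_i=t_{iv_r}$. Enumerate all these differences as $d_1,d_2,\dots$. The passage from all the variables to $(w,d)$ is a bijection which preserves finite support in both directions. Moreover $t_i=(Lw)_i+(Md)_i$, for a matrix $M$ with finitely many nonzero entries in each row and column.

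Choose $c_k\ge1$ with $c_k\ge2^i|M_{ik}|$ for all $i$, so that $|(Md)_i|\le2^{-i}\sum_k|c_kd_k|$. Let $L'$ have the form $t_i$ as its row $2i$ and the form $c_kd_k$ as its row $2k+1$. Then $L'$ is a sparse system. The map to $(w,(c_kd_k)_k)$ is an isomorphism of $D(L')$ onto $D(L)\times s$, and it takes $D_0(L')$ onto $D_0(L)\times s$.
\end{proof}

We now realize a sparse system by a curve. The multiple points of the curve impose the linear relations, and pairs of very close parameters carry information from one multiple point to the next.

\begin{proposition}\label{pr:curve}
For every sparse system $L$ there are a symbol $\varphi:\R\to\R^{13}$ in $O_M$ and a continuous linear map $W:\hA\to D(L)$ such that $W(\hA\cap\D(\R))=D(L)$ and $W^{-1}(D_0(L))=\A$.
\end{proposition}

\begin{proof}
Let $e=(i,v)$ run over the positions of the nonzero entries. Assign to them distinct integers $n_e\in\{3i,3i+1,3i+2\}$. Rapid decrease of a family indexed by $e$ will refer to $n_e$. Since $L$ is a system, we can choose $0<\eta_e<n_e^{-2}/8$ so small that
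\begin{equation}\label{eq:eta}
|\eta_eL_{iv}w_v|\le2^{-n_e}\|Lw\|_0\quad\mbox{for all }w\in D(L).
\end{equation}
Put $x_e=1/n_e$ and $x_e'=x_e+\eta_e$. Fix an even $\rho\in\D(-\frac14,\frac14)$ which is $1$ on $[-\frac18,\frac18]$. The functions $\rho_e(x)=\rho(n_e^2(x-x_e))$ have disjoint supports. If the $p_e$ are polynomials of degree at most three with rapidly decreasing coefficients, then $\sum_e\rho_ep_e$ is smooth, flat at $0$, and depends continuously on the coefficients.

A \emph{node} is a set of the form $\{\pm x_e:e\mbox{ in column }v\}$ or $\{\pm x'_e:e\mbox{ in row }i\}$. The nodes are disjoint, have at most six points, and accumulate only at $0$. Write $h^+$ and $h^-$ for the even and the odd part of $h$. Let $\mathcal B$ be the set of all $h\in C^\infty(\R)$ such that
\begin{itemize}
\item[(1)] $h$ is stationary at $0$ and constant on each node;
\item[(2)] there is $w\in\R^V$ with $(h^-)'(x_e)=-\eta_e^2L_{iv}w_v$ for all $e=(i,v)$;
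\item[(3)] for each $i$, the sum of $\eta_e^{-2}(h^-)'(x_e')$ over the positions $e$ in row $i$ is zero.
\end{itemize}
Conditions (2) and (3) restrict the vector of first derivatives along each node to a linear subspace. So $\mathcal B$ is a closed unital algebra, by the product rule. Let $\mathcal A$ be the closure of the algebra of those $h\in\mathcal B$ which are constant near $0$. The family $w$ in (2) is unique, and we put $W(h)=w$.

\medskip\noindent\emph{Step 1: $W$ maps $\mathcal B$ continuously onto $D(L)$.} By (1), $h^-$ vanishes at $x_e$ and $x_e'$. Its cubic Hermite interpolant at these two points therefore has the form
$$
p_e(x)=(x-x_e)(x-x_e')\big(a_e+z_e(x-x_e)\big).
$$
The numbers $a_e$ and $z_e$ are divided differences of $h^-$, which is flat at $0$. So they form rapidly decreasing families which depend continuously on $h$. Conditions (2) and (3) become
\begin{equation}\label{eq:az}
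a_e=\eta_eL_{iv}w_v,\qquad (Lw)_i+\sum_{e\ \mathrm{in\ row}\ i}z_e=0 .
\end{equation}
Hence $W:\mathcal B\to D(L)$ is continuous. Conversely, given $w\in D(L)$, there is a rapidly decreasing $z$ which satisfies the second equation in \eqref{eq:az}. By \eqref{eq:eta}, the first equation defines a rapidly decreasing family $(a_e)$. The odd function $h_{w,z}$ equal to $\sum_e\rho_ep_e$ on $(0,\infty)$ then lies in $\mathcal B\cap\D(\R)$, depends continuously on $(w,z)$, and satisfies $W(h_{w,z})=w$.

\medskip\noindent\emph{Step 2: $W^{-1}(D_0(L))=\mathcal A$.} If $h\in\mathcal B$ is constant near $0$, then $W(h)$ has finite support. Thus $W(\mathcal A)\subset D_0(L)$. Conversely, let $h\in\mathcal B$ with $h(0)=0$ and $w=W(h)\in D_0(L)$, and let $z$ be as in Step 1.

Approximate $w$ and $z$ by finitely supported families, and restore \eqref{eq:az} by correcting one $z_e$ in each row. This shows that $h_{w,z}\in\mathcal A$. The function $r=h^--h_{w,z}$ is flat at $0$ and $1$-flat on all nodes. So it is the limit, as $\eps\to0$, of the functions $(1-\rho(x/\eps))r\in\mathcal B$. Hence $h^-\in\mathcal A$.

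For $\eps\ge0$ let $\kappa_\eps(t)=\mathrm{sign}(t)\max(|t|-\eps,0)$, and let $q_{e,\eps}$ be the affine function which agrees with $\kappa_\eps\circ h^+$ at $x_e$ and $x_e'$. The even function $H_\eps$ equal to $\sum_e\rho_eq_{e,\eps}$ on $[0,\infty)$ belongs to $\mathcal B$, and it vanishes near $0$ if $\eps>0$. Since $\kappa_\eps$ is a contraction fixing $0$, the slope of $q_{e,\eps}$ and its value at $x_e$ are dominated by those of $q_{e,0}$, which decrease rapidly. Therefore $H_\eps\to H_0$. The even function $h^+-H_0$ is flat at $0$ and vanishes on the nodes, so it can be cut off in the same way as $r$. Hence $h^+\in\mathcal A$.

\medskip\noindent\emph{Step 3: construction of $\varphi$.} We use a general position argument, as in Whitney's embedding theorem. Let $(h_j)$ be a dense sequence in the space of the elements of $\mathcal B$ with compact support in $\R\setminus\{0\}$. These functions separate any two points which are not in a common node, and their derivatives have no common zero other than $0$. Choose $\eps_j>0$ such that $\sum\eps_jh_j$ converges absolutely in $S(\R)$. Let
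$$
\psi=\sum_j\eps_jh_j\,\xi_j:\R\to\R^{12},
$$
where the vectors $\xi_j$ are independent and uniformly distributed in $[0,1]^{12}$.

Fix $j$ and all the vectors except $\xi_j$. On the open set where $h_j(x)\ne h_j(x')$, the equation $\psi(x)=\psi(x')$ determines $\xi_j$ as a smooth function of $(x,x')\in\R^2$. So it has a solution there only for a null set of vectors $\xi_j$. By Fubini's theorem, almost surely the fibres of $\psi$ with more than one point are exactly the nodes. In the same way, almost surely $\psi'(x)\ne0$ for all $x\neq0$.

For a node $Q$, the space $T_Q=\{(h'(x),h''(x))_{x\in Q}:h\in\mathcal B\}$ has dimension at most $12$, and finitely many of the $h_j$ provide a basis of it. Fix the vectors $\xi_j$ of all the other indices. If the components of $\psi$ fail to span $T_Q$, then a determinant vanishes which is a nonzero polynomial in the remaining vectors. So almost surely the components span every $T_Q$.

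We fix $\psi$ with these three properties and put $\varphi=(\psi,\psi_0)$, where $\psi_0$ is smooth, vanishes on $[-1,1]$ and equals $x$ for $|x|\ge2$. Then $\varphi\in O_M$ is a symbol whose components lie in $\mathcal A$. Consequently $\A\subset\mathcal A$ and $\hA\subset\mathcal B$.

\medskip\noindent\emph{Step 4: $\hA=\mathcal B$ and $\A=\mathcal A$.} Let $h\in\mathcal B$ and let $Q$ be a node. Some affine function of $\varphi$ has the same $2$-jet as $h$ along $Q$. Among the affine functions of $\varphi$ which vanish on $Q$ there is one, $\lambda$, whose derivative has no zero on $Q$, because (2) and (3) do not restrict even functions. For each $x\in Q$ there is another, $\mu_x$, which vanishes to order exactly two at $x$ and is $2$-flat on $Q\setminus\{x\}$. Using the products $\mu_x\lambda^k$ we can match the higher derivatives of $h$ along $Q$, one order after another. By Borel's theorem, $h-f_Q\circ\varphi$ is flat on $Q$ for some smooth $f_Q$. The other fibres are $\{0\}$, where $h$ is stationary, and single points where $\varphi'\ne0$. Thus $h\in\hA$.

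Suppose now that $h\in\mathcal B$ vanishes near $0$. Only finitely many nodes meet its support. For these we take $f_Q$ supported close to $\varphi(Q)$. Then $h-\sum_Qf_Q\circ\varphi$ vanishes near $0$ and is flat on all the nodes. So it is a limit of functions which vanish near $0$ and near all the nodes. Such functions are composites, since $\varphi$ is proper and is an injective immersion away from $0$ and the nodes. Hence $\mathcal A\subset\A$.
\end{proof}

\begin{theo}\label{th:universal}
A locally convex space $E$ is isomorphic to the defect space of a smooth proper map if and only if it is a nuclear Fr\'echet space. In that case there is a symbol $\varphi:\R\to\R^{13}$ in $O_M$ such that
$$
\hA/\A\ \cong\ \big(\hA\cap S(\R)\big)/R_\varphi\ \cong\ E .
$$
\end{theo}

\begin{proof}
Necessity was noted at the beginning of this section. For the converse, apply Proposition \ref{pr:curve} to the system given by Lemmas \ref{le:system} and \ref{le:sparse}. The map $W$ induces continuous surjections of $\hA$ and of $\hA\cap S(\R)$ onto $E$. Their kernels are $\A$ and, by Proposition \ref{pr:schwartz}, $R_\varphi$. The open mapping theorem completes the proof.
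\end{proof}

We have not tried to minimize the number of components. By Theorem \ref{th:plane}, criterion (c) of Theorem \ref{th:scalar} does not extend to vector valued maps. We finish by showing that criterion (b) does not extend either, for any number of points.

\begin{corollary}
There are a symbol $\varphi:\R\to\R^{13}$ and a smooth function $g\notin\A$ with the following property. For every $N$ there are $N+1$ elements of $\A$ such that, given any $N$ points, one of these elements has the same Taylor series as $g$ at all of them.
\end{corollary}

\begin{proof}
Let $V=\{v_1,v_2,\dots\}$ be the set of edges of the hexagonal lattice, each with a fixed orientation, and regard $w\in\R^V$ as a flow. Let $L$ have as its even rows the divergences at the vertices, and as its row $2k+1$ the form $2^{-k}w_{v_k}$. This is a sparse system. Let $w^0,w^1,\dots\in D(L)$ be the unit flows along pairwise disjoint infinite paths, each starting at a vertex.

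The total divergence is a continuous linear form on $D(L)$. It vanishes on $D_0(L)$ and equals $1$ at $w^0$, so $w^0\notin D_0(L)$. On the other hand, $w^0-w^j\in D_0(L)$. Indeed, cut the two paths far away and join the new endpoints by a simple path which avoids a large disc. This gives uniformly bounded, finitely supported flows which have the same divergence as $w^0-w^j$ and converge to it on each edge, hence in $D(L)$.

With the notation of the proof of Proposition \ref{pr:curve}, let $g_j=h_{w^j,z^j}$, where $z^j$ is chosen to vanish outside the columns of the $j$-th path. The functions $g_j$ are flat at $0$, and their supports have no other point in common, two by two. We have $g:=g_0\notin\A$ and $g-g_j\in\A$. Given $N$ points, one of $g_1,\dots,g_{N+1}$ is flat at all of them.
\end{proof}

\end{document}
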